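\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,graphicx,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\prt}{\mathbin{\rotatebox[origin=c]{180}{\textup{\&}}}}
\newcommand{\ao}{\alpha}
\newcommand{\ap}{\bar{\alpha}}
\newcommand{\dl}{\delta^l}
\newcommand{\dr}{\delta^r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cohthm}{Categorical Coherence Theorem}
\newtheorem*{funthm}{Functorial Coherence Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

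\title{Linearly distributive coherence from a single exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linearly distributive category has two tensor products, linked by distributors
which need not be invertible. When there are no units, all formal diagrams in such
a category commute, and so do all formal diagrams attached to a Frobenius linearly
distributive functor. The first statement is due to Do\v{s}en and Petri\'c.
Demirdilek, Reiher and Schweigert recently proved both.

We derive the two theorems from one short induction. If the tensor products and the
functor are suitably ordered, every structure map lifts one symbol over another,
and the eight pentagon and four hexagon axioms become a single Yang--Baxter
relation. This relation makes lifting a symbol to the root of a term natural, and
coherence follows. The proof is self-contained and also covers non-invertible
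associators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Mac Lane's coherence theorem \cite{ML63}, any two ways of rebracketing a tensor
product with associators give the same morphism. The classical proof continues both
morphisms to one fixed bracketing, shows that they agree there, and cancels the
continuation. The last step uses that associators are invertible. This article
concerns a setting in which that step is not available.

\subsection{Linearly distributive categories and their functors}

A linearly distributive category \cite{CS97} has two tensor products $\ot$ and
$\prt$, each with its own associator, and two distributors
\[
A\ot(B\prt C)\longrightarrow(A\ot B)\prt C\,,\qquad
(A\prt B)\ot C\longrightarrow A\prt(B\ot C)\,.
\]
These are subject to eight pentagon axioms. A Frobenius linearly distributive
functor $F$ (cf.\ \cite{CS99}) comes with morphisms
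\[
FA\ot FB\longrightarrow F(A\ot B)\,,\qquad F(A\prt B)\longrightarrow FA\prt FB\,,
\]
subject to four hexagon axioms. None of the four displayed morphisms has to be
invertible. Throughout, we work without units, since with units there are formal
diagrams that do not commute \cite[\S 5.1]{DRS26a}.

\subsection{Coherence for categories and functors}

For one tensor product, coherence with a non-invertible associator is a theorem of
Laplaza \cite{La72}, and coherence for functors goes back to Epstein \cite{Ep66}.
Do\v{s}en and Petri\'c proved that unitless linearly distributive categories are
coherent \cite[\S 7]{DP04}. Demirdilek, Reiher and Schweigert \cite{DRS26a} gave a
different proof, which allows non-invertible associators, and established the
theorem for Frobenius functors. When the structure maps are invertible, topological
and rewriting methods apply; see \cite{CL24} and, for invertible distributors in
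the presence of units, \cite{DRS26b}.

\subsection{An instructive example}\label{subsec:example}

Consider the terms
\[
X=A\ot\bigl((B\prt(C\prt D))\ot E\bigr)\,,\qquad
Y=\bigl(A\ot(B\prt C)\bigr)\prt(D\ot E)\,.
\]
A path from $X$ to $Y$ may begin with an associator for $\ot$ or with a
distributor. These two steps span a pentagon, but the pentagon ends at a term from
which $Y$ cannot be reached (Example~\ref{ex:dead}). So one cannot compare paths by
completing arbitrary pairs of steps.

Instead, one lets the target choose the direction. The outermost connective of $Y$
is the one between $C$ and $D$. In $X$, we lift this connective one level at a time
until it is outermost:
\[
X\longrightarrow A\ot\bigl(((B\prt C)\prt D)\ot E\bigr)
\longrightarrow A\ot\bigl((B\prt C)\prt(D\ot E)\bigr)\longrightarrow Y\,.
\]
In general, every morphism is such a lift followed by morphisms in the factors of
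the target.

\subsection{Summary and main results}

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:morph} we order
the operations as
\[
\ot\;<\;F\;<\;\prt
\]
and observe that the twelve axioms are instances of one relation
(Lemma~\ref{lem:exchange}). Section~\ref{sec:normal} contains the main step, which
is that lifting a symbol is natural (Lemma~\ref{lem:natural}). In
Section~\ref{sec:coh} we deduce the two main theorems of \cite{DRS26a}. A category
is called \emph{thin} if any two parallel morphisms in it are equal.

\begin{cohthm}[Theorem~\ref{thm:cat}]
For every set $S$, the free unitless linearly distributive category on $S$ is thin;
that is, formal diagrams in unitless linearly distributive categories commute. The
associators may be taken invertible or not.
\end{cohthm}

\begin{funthm}[Theorem~\ref{thm:fun}]
For every set $S$, the free unitless Frobenius linearly distributive functor on $S$
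has a thin target; that is, $G$-formal diagrams commute for every unitless
Frobenius linearly distributive functor $G$. Again the associators may be taken
invertible or not.
\end{funthm}

The shape of our normal form (Proposition~\ref{prop:normal}) is due to
\cite[\S 4]{DRS26a}; what is new is the way it is obtained. In that paper the lift
appears in three forms, according to whether the target is a $\ot$-product, a
$\prt$-product or a value of $F$. Twenty-four identities move structure maps past
the first two forms, further inductions handle the functor, and rank arguments show
afterwards that the normal form is unique. Here the three kinds of target are
treated together, and one relation replaces those identities. No uniqueness
argument is needed, because the lift is defined from the source and the target
before any morphism is considered.

Some ingredients are known from other contexts. Do\v{s}en and Petri\'c \cite{DP06}
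explain Mac Lane's pentagon as a Yang--Baxter hexagon with a collapsed edge. Its
geometric counterpart is the projection of the permutohedron onto the associahedron
\cite{To97}, which factors through the multiplihedron \cite{SU04}. Ordered families
of operations whose exchanges satisfy the Yang--Baxter equation also occur in
Cheng's iterated distributive laws \cite{Ch11}. On binary trees, our lift is the
move-to-root operation of Allen and Munro \cite{AM78}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitless linearly distributive (LD) categories and their functors}

We use the conventions and the numbering of the axioms in \cite{DRS26a}. Identity
morphisms are written $1$. Each axiom is preceded by the common source of its two
sides.

\begin{definition}[Cf.\ \cite{CS97}]
A \emph{lax LD category} is a category with bifunctors $\ot$, $\prt$ and natural
transformations
\begin{align*}
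\ao&\colon A\ot(B\ot C)\to(A\ot B)\ot C\,, &
\dl&\colon A\ot(B\prt C)\to(A\ot B)\prt C\,,\\
\ap&\colon A\prt(B\prt C)\to(A\prt B)\prt C\,, &
\dr&\colon(A\prt B)\ot C\to A\prt(B\ot C)\,,
\end{align*}
satisfying
\begin{align*}
&A\ot(B\ot(C\ot D)): & \ao\circ\ao&=(\ao\ot1)\circ\ao\circ(1\ot\ao)\,,\tag{P1}\\
&A\ot(B\ot(C\prt D)): & \dl\circ\ao&=(\ao\prt1)\circ\dl\circ(1\ot\dl)\,,\tag{P2}\\
&A\ot((B\prt C)\ot D): & \dr\circ(\dl\ot1)\circ\ao&=\dl\circ(1\ot\dr)\,,\tag{P3}\\
&A\ot(B\prt(C\prt D)): & \ap\circ\dl&=(\dl\prt1)\circ\dl\circ(1\ot\ap)\,,\tag{P4}\\
&(A\prt B)\ot(C\ot D): & \dr\circ(\dr\ot1)\circ\ao&=(1\prt\ao)\circ\dr\,,\tag{P5}\\
&(A\prt B)\ot(C\prt D): & \ap\circ(1\prt\dl)\circ\dr&=(\dr\prt1)\circ\dl\,,\tag{P6}\\
&(A\prt(B\prt C))\ot D: & \ap\circ(1\prt\dr)\circ\dr&=\dr\circ(\ap\ot1)\,,\tag{P7}\\
&A\prt(B\prt(C\prt D)): & \ap\circ\ap&=(\ap\prt1)\circ\ap\circ(1\prt\ap)\,.\tag{P8}
\end{align*}
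It is an \emph{LD category} if $\ao$ and $\ap$ are invertible.
\end{definition}

\begin{definition}[Cf.\ \cite{CS99}]
A \emph{Frobenius LD functor} is a functor $F$ between lax LD categories with
natural transformations $\mu\colon FA\ot FB\to F(A\ot B)$ and
$\Delta\colon F(A\prt B)\to FA\prt FB$ satisfying
\begin{align*}
&FA\ot(FB\ot FC): & \mu\circ(\mu\ot1)\circ\ao&=F\ao\circ\mu\circ(1\ot\mu)\,,\tag{H1}\\
&FA\ot F(B\prt C): & \Delta\circ F\dl\circ\mu&=(\mu\prt1)\circ\dl\circ(1\ot\Delta)\,,\tag{H2}\\
&F(A\prt B)\ot FC: & \Delta\circ F\dr\circ\mu&=(1\prt\mu)\circ\dr\circ(\Delta\ot1)\,,\tag{H3}\\
&F(A\prt(B\prt C)): & \ap\circ(1\prt\Delta)\circ\Delta&=(\Delta\prt1)\circ\Delta\circ F\ap\,.\tag{H4}
\end{align*}
\end{definition}

We treat two cases in parallel: the \emph{invertible case} of LD categories and the
\emph{lax case} of lax LD categories. The \emph{structure maps} are the components
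of $\ao,\ap,\dl,\dr,\mu,\Delta$ and, in the invertible case, of $\ao^{-1}$ and
$\ap^{-1}$.

\subsection{Freeness and formality}

We use the usual term models; cf.\ \cite[\S 2.2]{DRS26a}.

\begin{construction}
Let $S$ be a set. The objects of $\cC$ are the terms built from elements of $S$
with $\ot$ and $\prt$. The objects of $\cD$ are the terms built with $\ot$ and
$\prt$ from formal expressions $FA$, where $A$ is an object of $\cC$. Morphisms are
the well-typed expressions built from identities and structure maps with $\circ$,
$\ot$, $\prt$ and $F$. They are taken modulo the smallest congruence for which
$\cC$ and $\cD$ are (lax) LD categories and $F\colon\cC\to\cD$ is a Frobenius LD
functor. Then $\cC$ is the \emph{free (lax) LD category} on $S$, and $F$ is the
\emph{free Frobenius LD functor} on $S$.
\end{construction}

\begin{definition}
Let $\cE$ be a (lax) LD category and take $S=\operatorname{Ob}(\cE)$. A diagram in
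$\cE$ is \emph{formal} if it lifts along the functor $\cC\to\cE$ that evaluates
terms and expressions. Given a Frobenius LD functor $G\colon\cE\to\cE'$, a diagram
in $\cE'$ is \emph{$G$-formal} if it lifts along the evaluation functor
$\cD\to\cE'$, which reads $F$ as $G$.
\end{definition}

\section{Morphisms in free LD categories}\label{sec:morph}

From now on, we fix $S$, and all objects and morphisms belong to $\cC$ or to $\cD$.

\subsection{Symbols and exchanges}

Erasing all brackets and all occurrences of $F$ from an object leaves its
\emph{word}.

\begin{definition}
The \emph{connectives} of an object are the occurrences of $\ot$ and $\prt$ in its
word, told apart by their positions. Its \emph{symbols} are its connectives and,
for an object of $\cD$, one more symbol $F$, which stands for all occurrences of
$F$ at once.
\end{definition}

Structure maps preserve words. Hence so do all morphisms, and we identify the
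symbols of the source of a morphism with those of its target.

An object not in $S$ is uniquely of the form $A_1\,p\,A_2$ with $p$ a connective,
or of the form $FA_1$, in which case we put $p=F$. In both cases we write it as
$p(\vec A)$, and we call $p$ its \emph{root} and the $A_i$ its \emph{factors}. The
notation $p(\vec f)$ for morphisms is analogous. A symbol $k\neq p$ lies in exactly
one factor if it is a connective, and in both factors if $k=F$.

\begin{definition}
For symbols $p,q$ of an object, write $p\preceq q$ if the type of $p$ is at most
the type of $q$ in the order $\ot<F<\prt$. In the lax case we also require, for two
connectives of the same type, that $p$ is not to the right of $q$. Distinct symbols
with $p\preceq q\preceq p$ are called \emph{tied}.
\end{definition}

The relation $\preceq$ is a total preorder. Ties occur only in the invertible case,
between connectives of the same type. For distinct symbols $p\preceq q$, the
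\emph{exchange} $\sigma_{pq}$ is the natural transformation that lifts $q$ over
$p$:
\[
\begin{array}{l@{\qquad}r@{\;\longrightarrow\;}l@{\qquad}l}
q\text{ to the right of }p: & A\,p\,(B\,q\,C) & (A\,p\,B)\,q\,C
   & \ao,\ \dl\text{ or }\ap\,,\\[.2em]
q\text{ to the left of }p: & (A\,q\,B)\,p\,C & A\,q\,(B\,p\,C)
   & \ao^{-1},\ \dr\text{ or }\ap^{-1}\,,\\[.2em]
q=F: & FA\,p\,FB & F(A\,p\,B) & \mu\,,\\[.2em]
p=F: & F(A\,q\,B) & FA\,q\,FB & \Delta\,.
\end{array}
\]
In the first two rows, the three options belong to the types $(\ot,\ot)$,
$(\ot,\prt)$ and $(\prt,\prt)$ of $(p,q)$. In the invertible case and in the lax
case alike, the structure maps are exactly the components of the exchanges. If $p$
and $q$ are tied, then $\sigma_{qp}=\sigma_{pq}^{-1}$.

\subsection{The exchange relation}

Consider one of the following \emph{strings}, in which each $\ast_i$ is $\ot$ or
$\prt$ and is referred to by its index:
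\begin{itemize}
\item $A\ast_1B\ast_2C\ast_3D$, with entries all in $\cC$ or all in $\cD$, and with
the three symbols $1,2,3$;
\item $A\ast_1B\ast_2C$, with entries in $\cC$, and with the three symbols $1,2,F$.
\end{itemize}
For an ordering $x,y,z$ of the three symbols, let $[xyz]$ be the object obtained by
performing first $z$, then $y$, then $x$. Performing a connective brackets its two
neighbours into one entry, and performing $F$ applies $F$ to every entry. For
instance,
\[
[132]=A\ast_1((B\ast_2C)\ast_3D)\,,\qquad [1F2]=FA\ast_1F(B\ast_2C)\,.
\]

If $x\preceq y$, a component of $\sigma_{xy}$ is a morphism $[xyz]\to[yxz]$. If
$y\preceq z$, applying $\sigma_{yz}$ inside a factor gives a morphism
$[xyz]\to[xzy]$, which we also call $\sigma_{yz}$. There is one exception: if $x$
is the middle one of three connectives, then $[xyz]=[xzy]$, and we let this
morphism be the identity. In all cases, the morphism $[xyz]\to[xzy]$ has the form
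$x(\vec g)$.

\begin{lemma}\label{lem:exchange}
If the three symbols of a string are ordered so that $p\preceq q\preceq k$, then
the following diagram commutes:
\begin{equation}\label{eq:YB}
\begin{tikzcd}[row sep=small]
& {[qpk]} \arrow[r,"\sigma_{pk}"] & {[qkp]} \arrow[dr,"\sigma_{qk}"] & \\
{[pqk]} \arrow[ur,"\sigma_{pq}"] \arrow[dr,"\sigma_{qk}"'] & & & {[kqp]} \\
& {[pkq]} \arrow[r,"\sigma_{pk}"'] & {[kpq]} \arrow[ur,"\sigma_{pq}"'] &
\end{tikzcd}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that connectives of the same type appear in $p,q,k$ in their
left-to-right order; in the lax case this is automatic. Then the ordering is
determined by the types of the connectives, and \eqref{eq:YB} is the axiom given in
the following tables. The source of the axiom is $[pqk]$, its left side is the
upper path, and its right side is the lower path.
\[
\begin{array}{c|cccccccc}
\ast_1\,\ast_2\,\ast_3
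 & {\ot}{\ot}{\ot} & {\ot}{\ot}{\prt} & {\ot}{\prt}{\ot} & {\ot}{\prt}{\prt}
 & {\prt}{\ot}{\ot} & {\prt}{\ot}{\prt} & {\prt}{\prt}{\ot} & {\prt}{\prt}{\prt}\\
\hline
pqk & 123 & 123 & 132 & 123 & 231 & 213 & 312 & 123\\
\text{axiom} & \text{P1} & \text{P2} & \text{P3} & \text{P4}
 & \text{P5} & \text{P6} & \text{P7} & \text{P8}
\end{array}
\]
\[
\begin{array}{c|cccc}
\ast_1\,\ast_2 & {\ot}{\ot} & {\ot}{\prt} & {\prt}{\ot} & {\prt}{\prt}\\
\hline
pqk & 12F & 1F2 & 2F1 & F12\\
\text{axiom} & \text{H1} & \text{H2} & \text{H3} & \text{H4}
\end{array}
\]
For example, the two paths for $A\prt B\ot C\prt D$ are
\[
[213]\xrightarrow{\ \dr\ }[123]\xrightarrow{1\prt\dl}[132]\xrightarrow{\ \ap\ }[312]\,,
\qquad
[213]=[231]\xrightarrow{\ \dl\ }[321]\xrightarrow{\dr\prt1}[312]\,.
\]

Every other ordering with $p\preceq q\preceq k$ is reached from this one by
swapping adjacent tied symbols, and such swaps preserve commutativity. Indeed, if
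$p$ and $q$ are tied, then inverting the two arrows $\sigma_{pq}$ turns the diagram
for $(p,q,k)$ into the diagram for $(q,p,k)$. If $q$ and $k$ are tied, then
inverting the two arrows $\sigma_{qk}$ turns it into the diagram for $(p,k,q)$.
\end{proof}

\section{Normal form of morphisms}\label{sec:normal}

We now lift a symbol $k$ to the root by successive exchanges. It is convenient to
set $\rho_A=1_A$ for objects $A$ that do not contain $k$, and to write
$\rho_{\vec A}$ for the tuple of the $\rho_{A_i}$.

\begin{definition}\label{def:lift}
Let $k$ be a symbol of $X=p(\vec A)$. We define by recursion on $X$ when $k$ is
\emph{mobile} in $X$ and, if it is, a morphism $\rho_X\colon X\to X^k$ to an object
with root $k$.
\begin{enumerate}
\item[(i)] If $k=p$, then $k$ is mobile and $\rho_X=1_X$.
\item[(ii)] If $k\neq p$, then $k$ is mobile if $p\preceq k$ and $k$ is mobile in
each factor containing it. In that case
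\begin{equation}\label{eq:rho}
\rho_X=\sigma_{pk}\circ p(\rho_{\vec A})\,.
\end{equation}
\end{enumerate}
\end{definition}

The composite \eqref{eq:rho} is defined: in the target of $p(\rho_{\vec A})$, each
factor containing $k$ has root $k$, so this target is the source of a component of
$\sigma_{pk}$. Note that $\rho_X$ depends only on $X$ and $k$.

\begin{lemma}\label{lem:natural}
Let $f\colon X\to Y$ be a morphism, and let $k$ be a symbol that is mobile in $Y$.
Then $k$ is mobile in $X$, and there are morphisms $\vec g$ with
\[
\rho_Y\circ f=k(\vec g)\circ\rho_X\,.
\]
\end{lemma}

\begin{proof}
We use induction on an expression for $f$. The claim holds for identities. It
passes to composites because $k(-)$ is a functor. Two cases remain.

\medskip
\noindent\emph{First case: $f=p(\vec f)$ with $f_i\colon A_i\to B_i$.}
If $k=p$, then $\rho_X$ and $\rho_Y$ are identities, and we take $\vec g=\vec f$.
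Otherwise $p\preceq k$. For each $B_i$ containing $k$, the induction hypothesis
shows that $k$ is mobile in $A_i$ and that
$\rho_{B_i}\circ f_i=h_i\circ\rho_{A_i}$ for some $h_i$ of the form $k(\cdots)$. If
$B_i$ does not contain $k$, the same equation holds with $h_i=f_i$. Thus $k$ is
mobile in $X$. Naturality of $\sigma_{pk}$ gives
$\sigma_{pk}\circ p(\vec h)=k(\vec g)\circ\sigma_{pk}$ for suitable $\vec g$, and
so
\[
\rho_Y\circ f
=\sigma_{pk}\circ p(\vec h)\circ p(\rho_{\vec A})
=k(\vec g)\circ\sigma_{pk}\circ p(\rho_{\vec A})
=k(\vec g)\circ\rho_X\,.
\]

\medskip
\noindent\emph{Second case: $f$ is a component of an exchange $\sigma_{pq}$.}
Here $p\preceq q$, the root of $X$ is $p$, and the root of $Y$ is $q$. If $k=q$,
then $k$ is mobile in $X$, with $\rho_X=f$ and $\rho_Y=1$. If $k=p$, then mobility
in $Y$ forces $p$ and $q$ to be tied, so $\rho_Y=f^{-1}$ and $\rho_X=1$. In both
situations we take identities for $\vec g$.

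Now let $k\notin\{p,q\}$. Write $f$ as $\sigma_{pq}\colon U(\vec A)\to V(\vec A)$,
where $U$ and $V$ are the source and target functors of the exchange. Since $k$ is
mobile in $Y$, we have $p\preceq q\preceq k$, and $k$ is mobile in each $A_i$
containing it. Hence $k$ is mobile in $X$.

Let $A_i'$ be the target of $\rho_{A_i}$, and let $f'\colon X'\to Y'$ be the
component of $\sigma_{pq}$ at $\vec A'$. Each $A_i'$ containing $k$ has root $k$.
Therefore $X'=[pqk]$ and $Y'=[qpk]$ for a suitable string, and $f'$ is the first
arrow of the upper path in \eqref{eq:YB}. By \eqref{eq:rho}, the rest of the upper
path is $\rho_{Y'}$, and the first two arrows of the lower path compose to
$\rho_{X'}$. The last arrow of the lower path has the form $k(\vec g)$. So
Lemma~\ref{lem:exchange} says that
\[
\rho_{Y'}\circ f'=k(\vec g)\circ\rho_{X'}\,.
\]
Finally, unfolding \eqref{eq:rho} at $p$ and $q$ gives
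$\rho_X=\rho_{X'}\circ U(\rho_{\vec A})$ and
$\rho_Y=\rho_{Y'}\circ V(\rho_{\vec A})$. Using naturality of $\sigma_{pq}$, we
conclude that
\[
\rho_Y\circ f
=\rho_{Y'}\circ f'\circ U(\rho_{\vec A})
=k(\vec g)\circ\rho_{X'}\circ U(\rho_{\vec A})
=k(\vec g)\circ\rho_X\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:normal}
Let $f\colon X\to Y$ be a morphism, where $Y$ has root $k$. Then $k$ is mobile in
$X$, and $f=k(\vec g)\circ\rho_X$ for morphisms $g_i$ from the factors of $X^k$ to
the factors of $Y$.
\end{proposition}

\begin{proof}
The root $k$ is mobile in $Y$ and $\rho_Y=1$. Apply Lemma~\ref{lem:natural}.
\end{proof}

\begin{example}\label{ex:dead}
In Subsection~\ref{subsec:example}, take $A,\dots,E\in S$. The pentagon (P3) with
source $X$ ends at $(A\ot B)\prt((C\prt D)\ot E)$. By
Proposition~\ref{prop:normal}, a morphism from there to $Y$ would yield a morphism
$(A\ot B)\prt C\to A\ot(B\prt C)$. There is none, since $\ot$ is not mobile in
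$(A\ot B)\prt C$.
\end{example}

\section{Coherence theorems}\label{sec:coh}

Both statements below hold in the invertible case and in the lax case.

\begin{theorem}\label{thm:cat}
For every set $S$, the free (lax) LD category $\cC$ on $S$ is thin. Equivalently,
formal diagrams in (lax) LD categories commute.
\end{theorem}

\begin{theorem}\label{thm:fun}
For every set $S$, the target $\cD$ of the free Frobenius LD functor on $S$ is
thin. Equivalently, $G$-formal diagrams commute for every Frobenius LD functor $G$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:cat} and~\ref{thm:fun}]
We show by induction on the term $Y$, in $\cC$ or in $\cD$, that any two morphisms
$f,f'\colon X\to Y$ are equal. If $Y\in S$, then every expression with target $Y$
is a composite of identities, so $f=f'$. Otherwise let $k$ be the root of $Y$. By
Proposition~\ref{prop:normal},
\[
f=k(\vec g)\circ\rho_X\,,\qquad f'=k(\vec g\,')\circ\rho_X\,,
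\]
where $g_i$ and $g_i'$ both go from the $i$-th factor of $X^k$ to the $i$-th factor
of $Y$. The induction hypothesis gives $g_i=g_i'$, and hence $f=f'$.

A formal or $G$-formal diagram is the image of a diagram in one of these thin
categories, so it commutes. Conversely, every diagram in $\cC$ is formal and every
diagram in $\cD$ is $F$-formal, which gives the stated equivalences.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fun} is stated in \cite{DRS26a} for invertible associators. In the
proof above, the lax case differs from the invertible one only in that there are no
ties.
\end{remark}

\end{document}
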